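\documentclass[pra,twocolumn,amssymb]{revtex4}
\usepackage{amsmath,amsthm,bbm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A complete entanglement criterion for uncalibrated qubit measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the local dimension is known, entanglement can be verified without any model of the measurements. Even for two qubits, however, exact conditions have been available only for special data. We solve the two-qubit problem for any number of settings and outcomes and for arbitrary marginals. No-signalling data have a separable explanation if and only if their probability matrix has rank at most four and, after every nonnegative rescaling of its rows and columns, its singular values obey $\sqrt{\lambda_1}+\sqrt{\lambda_2}+\sqrt{\lambda_3}\le\sqrt{\lambda_0}$. It follows that every entangled two-qubit state is detected without calibration by three projective measurements per party, or by one four-outcome measurement per party. In higher dimensions the method bounds the Schmidt number and strengthens the determinant criterion of Moroder and Gittsovich. We also lower their qutrit constant from $64/81$ to the optimal value $16/27$.
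\end{abstract}

\maketitle

\section{Introduction}

Many quantum technologies rely on entanglement, and an experiment that claims to produce it has to exclude every separable explanation of its data. Entanglement witnesses do so efficiently~\cite{guehne}, but their conclusion is only as reliable as the description of the measurements. Bell tests need no such description, yet they miss many entangled states~\cite{werner}. Between these options one can assume particular relations between the observables~\cite{uffink}, a bound on their inaccuracy~\cite{morelli}, or nothing but the dimension of the measured systems.

The last assumption was studied by Moroder and Gittsovich~\cite{mg}. They treated two dichotomic qubit measurements per side with vanishing marginals, and showed that entanglement is present if the singular values of the $2\times2$ matrix of correlators satisfy $\sqrt{\lambda_1}+\sqrt{\lambda_2}>\sqrt2$. This is optimal if only the singular values are used. It is not optimal for given data, as their exact condition for diagonal correlators shows. For general dichotomic data they derived a sufficient determinant criterion, which was later carried over to steering~\cite{steering}.

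Goh, Bancal and Scarani~\cite{goh} treated further data by heuristic numerical optimization over states and measurements. They found entanglement well outside the region detected by the determinant. More recently, Sun \emph{et al.}~\cite{sun} obtained sufficient tests by inferring qubit measurement parameters from uncertainty relations and inserting them into a moment matrix. Noncontextuality inequalities need no calibration either, and with suitably many measurements they detect every entangled state~\cite{zhang,zhang2}. They assume tomographic completeness and rest on linear relations among the measurement operators. Exact descriptions of separable correlations exist when the observables are known~\cite{nogami}. To our knowledge no necessary and sufficient condition has been given for unknown qubit measurements, not even for two dichotomic settings. One obstacle is that the set in question is not convex~\cite{mg,donohue}.

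Here we give such a condition for all finite measurement scenarios. The unknown state and measurements are replaced by one nonnegative weight per outcome. Every choice of weights gives a valid entanglement test. If the best weights still fail, we construct a separable state and measurements from them. The qubit conditions of Ref.~\cite{mg} correspond to particular weights, and two numerical observations of Ref.~\cite{goh} become exact statements.

Several ingredients are borrowed. We use the canonical correlations of a joint distribution and their monotonicity under processing~\cite{calmon,kang}, a variant of the normalization behind quantum maximal correlation~\cite{beigi}, and the realignment criterion~\cite{ccnr}. Rescaling rows and columns is a standard way to improve bounds on the positive semidefinite rank~\cite{lww}. Reading off a model from the optimality conditions for weights is in the spirit of the Kiefer--Wolfowitz theorem~\cite{kw}.

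Section~\ref{sec:def} defines the problem. Section~\ref{sec:qubit} contains the complete qubit criterion and its consequences, Sec.~\ref{sec:qudit} treats higher dimensions, and Sec.~\ref{sec:concl} lists open questions. Technical steps are collected in the appendices.

\section{Problem definition}\label{sec:def}

Alice and Bob choose among finitely many settings $a,b$ and obtain outcomes $x,y$ from finite sets, with probability $\Pr(x,y|a,b)$. We always assume that these data are no-signalling. A \emph{$d$-dimensional representation} consists of a state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ and positive operator-valued measures (POVMs) such that
\begin{equation}
\Pr(x,y|a,b)=\tr(\rho\,M^a_x\otimes M^b_y).
\end{equation}
It is called separable if $\rho$ is separable. The data \emph{verify entanglement} in dimension $d$ if they have no separable $d$-dimensional representation. As in Refs.~\cite{mg,goh}, the devices share no randomness beyond $\rho$.

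We discard outcomes that never occur. Their POVM elements can be added to those of another outcome. With $\mu=(a,x)$ and $\nu=(b,y)$ the data then form a matrix
\begin{equation}
P_{\mu\nu}=\Pr(x,y|a,b)
\end{equation}
whose marginal vectors $P_{\rm A}$ and $P_{\rm B}$ are strictly positive.

Two elementary facts will be used. First, the data with a separable $d$-dimensional representation form a compact set, since it is the continuous image of a compact set. Second, normalization can be restored by filtering. Suppose that normalized data are given by $\tr(\omega\,E_\mu\otimes F_\nu)$ with $\omega,E_\mu,F_\nu\ge0$. Suppose also that $S_{\rm A}=\sum_xE_{(a,x)}$ and $S_{\rm B}=\sum_yF_{(b,y)}$ do not depend on the setting. Then
\begin{equation}\label{eq:filter}
\begin{aligned}
\rho&=(S_{\rm A}\otimes S_{\rm B})^{1/2}\,\omega\,(S_{\rm A}\otimes S_{\rm B})^{1/2},\\
M^a_x&=S_{\rm A}^{-1/2}E_{(a,x)}S_{\rm A}^{-1/2},
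\end{aligned}
\end{equation}
with the analogous POVMs for Bob, is a representation. If $S_{\rm A}$ is singular, invert it on its support and add the projector onto its kernel to one outcome of each setting. The Schmidt number of $\rho$ is at most that of $\omega$, so separability is preserved.

\section{Qubit case}\label{sec:qubit}

\subsection{Weighted probability matrix}

For nonzero vectors of \emph{weights} $p_\mu,q_\nu\ge0$ define
\begin{equation}
W(p,q)=XPY,
\end{equation}
where $X=\diag(\sqrt{p_\mu})$ and $Y=\diag(\sqrt{q_\nu})$. Its singular values are $\lambda_0\ge\lambda_1\ge\dots$, padded with zeros. We write $\|Z\|$, $\|Z\|_1$ and $\|Z\|_2$ for the operator, trace and Hilbert--Schmidt norms. The sum of the square roots of the singular values of $Z$ is $\tr|Z|^{1/2}$.

We use the following consequences of the Perron--Frobenius theorem. A strictly positive matrix has a simple largest singular value, with strictly positive singular vectors. Conversely, if a nonnegative matrix satisfies $Zv=u$ and $Z^Tu=v$ for strictly positive $u,v$, then $\|Z\|=1$.

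In particular, let $\pi$ be a joint distribution with positive marginals $\pi_\mu,\pi_\nu$. The matrix
\begin{equation}
\hat\pi_{\mu\nu}=\pi_{\mu\nu}/\sqrt{\pi_\mu\pi_\nu}
\end{equation}
has largest singular value one, with singular vectors $(\sqrt{\pi_\mu})$ and $(\sqrt{\pi_\nu})$. Its remaining singular values are the \emph{canonical correlations} of $\pi$.

\subsection{Employed entanglement criterion}

All our tests derive from the following bound. We state it for every dimension, since it is needed again in Sec.~\ref{sec:qudit}.

\begin{proposition}[Canonical correlations]\label{prop:cc}
Let $\rho$ be a state on $\mathbb C^d\otimes\mathbb C^d$ with Schmidt number at most $r$. Let $\{E_\mu\}$ and $\{F_\nu\}$ be POVMs with $\sum_\mu\|E_\mu\|\le k$ and $\sum_\nu\|F_\nu\|\le k$. If $\pi_{\mu\nu}=\tr(\rho\,E_\mu\otimes F_\nu)$ has positive marginals, its canonical correlations satisfy
\begin{equation}\label{eq:cc}
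\sum_{i\ge1}\sqrt{\lambda_i(\hat\pi)}\le\sqrt{(k-1)(rd-1)}.
\end{equation}
One may always take $k=d$, because $\|E_\mu\|\le\tr E_\mu$.
\end{proposition}

The proof is given in App.~\ref{app:cc}.

\subsection{Main results}

\begin{proposition}[Complete criterion for two qubits]\label{prop:main}
No-signalling data have a separable two-qubit representation if and only if $\rank P\le4$ and, for all weights $p,q$, the singular values of $W(p,q)$ satisfy
\begin{equation}\label{eq:main}
\sqrt{\lambda_1}+\sqrt{\lambda_2}+\sqrt{\lambda_3}\le\sqrt{\lambda_0}.
\end{equation}
If a group of simultaneous row and column permutations leaves $P$ invariant, it suffices to test invariant weights.
\end{proposition}

\begin{remark}
The rank condition holds for all two-qubit data. For strictly positive $P$, the proof shows that \emph{any local maximum} of
\begin{equation}
f(p,q)=\sum_{i\ge1}\sqrt{\lambda_i/\lambda_0}
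\end{equation}
decides the problem. A value above one verifies entanglement. Otherwise Eqs.~(\ref{eq:modelE}) and (\ref{eq:modelw}) give a separable model. No global search is required, although the problem is not convex.
\end{remark}

\begin{proof}
\emph{Necessity.} Hermitian $2\times2$ matrices form a four-dimensional real space, so $\rank P\le4$. For $0<\epsilon<1$ the data
\begin{equation}\label{eq:noise}
P_\epsilon=(1-\epsilon)P+\epsilon P_{\rm A}P_{\rm B}^T
\end{equation}
are strictly positive. They arise from the same state if Alice, with probability $\epsilon$, reports an outcome drawn from her marginal. By continuity and homogeneity we may therefore assume that $P,p,q$ are strictly positive and that $\lambda_0=1$.

Let $u,v>0$ be the leading unit singular vectors of $W$. Regard all the operators $u_\mu\sqrt{p_\mu}\,M^a_x$ as outcomes of a single setting, and likewise all $v_\nu\sqrt{q_\nu}\,M^b_y$. Equation~(\ref{eq:filter}) gives a separable state and one POVM per party with distribution
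\begin{equation}
\pi_{\mu\nu}=u_\mu W_{\mu\nu}v_\nu .
\end{equation}
Its marginals are $u_\mu^2$ and $v_\nu^2$, hence $\hat\pi=W$. Proposition~\ref{prop:cc} with $k=d=2$ and $r=1$ gives Eq.~(\ref{eq:main}).

\emph{Sufficiency.} We work with invariant weights throughout, where the group may be trivial. Assume first that $P$ is strictly positive, and put $m=\rank P\le4$. If $m=1$, the data are a product distribution and there is nothing to prove. Let $m\ge2$.

Since $\lambda_0>0$ for all weights, $f$ is continuous. It is unchanged when $p$ or $q$ is multiplied by a positive number, so it attains its maximum. Let $(p,q)$ be any local maximum with value $\kappa\le1$, scaled so that $\lambda_0=1$.

Step 1) The matrix $W$ has rank $m$. To see this, add $\epsilon>0$ to all weights. Multiplication by diagonal contractions cannot increase singular values. Hence no $\lambda_i$ decreases, and the new $\lambda_{m-1}$ is at least $\epsilon$ times the smallest nonzero singular value of $P$. On the other hand, $\lambda_0^2=\|X P\diag(q)P^TX\|$ is locally Lipschitz in $q$, and by symmetry in $p$. So $\lambda_0$ changes by $O(\epsilon)$. If $\lambda_{m-1}$ were zero, $f$ would grow by at least $c\sqrt\epsilon-O(\epsilon)$ with $c>0$, which contradicts local maximality. In particular $\kappa>0$.

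Step 2) Take a singular value decomposition $W=\sum_{i=0}^{m-1}\lambda_iu_iv_i^T$ with $u_0,v_0\ge0$, and set
\begin{equation}
\xi_i=\lambda_i^{-1}PYv_i,\qquad \zeta_i=\lambda_i^{-1}P^TXu_i.
\end{equation}
The vectors $\xi_0,\zeta_0$ are strictly positive. Write $P=UV^T$, where $U$ and $V$ have $m$ columns. By Step~1, $XU$ and $YV$ have full column rank. The pseudoinverse of $W$ is therefore $W^+=(V^TY)^+(XU)^+$, and
\begin{equation}\label{eq:expand}
P=PYW^+XP=\sum_{i=0}^{m-1}\lambda_i\,\xi_i\zeta_i^T.
\end{equation}
This identity includes the rows and columns of weight zero.

Step 3) Let $g_\mu^T$ be the $\mu$th row of $PY$. Then
\begin{equation}
K=W^TW=\sum_\mu p_\mu g_\mu g_\mu^T,\qquad g_\mu^Tv_i=\lambda_i\xi_{i\mu}.
\end{equation}
By Step~1, $K$ is positive definite on the $m$-dimensional span of all $g_\mu$. Its largest eigenvalue is simple, because $K$ is strictly positive on the support of $q$. Restricting $K$ to this span, we see that $f=\tr K^{1/4}/\|K\|^{1/4}-1$ is smooth in $p$ near the maximum. The derivatives are
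\begin{align}
\frac{\partial\tr K^{1/4}}{\partial p_\mu}&=\frac14g_\mu^TK^{-3/4}g_\mu=\frac14\sum_{i\ge0}\sqrt{\lambda_i}\,\xi_{i\mu}^2,\\
\frac{\partial\|K\|^{1/4}}{\partial p_\mu}&=\frac14\xi_{0\mu}^2.
\end{align}
Raising the weights on one orbit of the group cannot increase $f$, and the partial derivatives agree along an orbit. Thus $\partial f/\partial p_\mu\le0$ for every $\mu$. With $\tr K^{1/4}=1+\kappa$ this reads
\begin{equation}\label{eq:kkt}
\sum_{i=1}^{m-1}\sqrt{\lambda_i}\,\xi_{i\mu}^2\le\kappa\,\xi_{0\mu}^2.
\end{equation}
Varying $q$ gives the same inequality for the $\zeta_i$.

Step 4) Since $m-1\le3$, we can use Pauli matrices to define
\begin{align}
E_\mu&=\xi_{0\mu}\id+\kappa^{-1/2}\sum_{i=1}^{m-1}\lambda_i^{1/4}\xi_{i\mu}\,\sigma_i,\label{eq:modelE}\\
\omega&=\frac14\Big(\id\otimes\id+\sum_{i=1}^{m-1}\kappa\sqrt{\lambda_i}\;\sigma_i\otimes\sigma_i\Big).\label{eq:modelw}
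\end{align}
Define $F_\nu$ like $E_\mu$, with $\zeta$ in place of $\xi$. Equation~(\ref{eq:kkt}) says precisely that $E_\mu\ge0$, and likewise $F_\nu\ge0$.

The coefficients $\kappa\sqrt{\lambda_i}$ are nonnegative and sum to $\kappa^2\le1$. So $\omega$ is a mixture of white noise and the separable states $(\id\otimes\id+\sigma_i\otimes\sigma_i)/4$. By Eq.~(\ref{eq:expand}),
\begin{equation}
\tr(\omega\,E_\mu\otimes F_\nu)=\sum_{i=0}^{m-1}\lambda_i\xi_{i\mu}\zeta_{i\nu}=P_{\mu\nu}.
\end{equation}
Each $\xi_i$ is a linear combination of columns of $P$. No-signalling therefore makes $\sum_xE_{(a,x)}$ independent of $a$, and the same holds for Bob. Equation~(\ref{eq:filter}) now gives a separable representation.

Step 5) If $P$ has vanishing entries, consider $P_\epsilon$ from Eq.~(\ref{eq:noise}). By Lemma~\ref{lem:noise} in App.~\ref{app:noise} it satisfies the same hypotheses as $P$. It thus has a separable representation for every $0<\epsilon<1$, and compactness gives one for $P$.
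\end{proof}

One consequence concerns lossy detectors. Suppose that outcome $\mu$ is registered with probability $\eta_\mu>0$, and that a no-click outcome is reported otherwise. The weights $p_\mu/\eta_\mu^2$, with weight zero on the no-click outcomes, restore the original matrix $W$. The same applies to Bob. Lossy two-qubit data therefore verify entanglement exactly when the lossless data do. This was observed numerically in Ref.~\cite{goh} for BB84 data and efficiencies of at least $1/10$.

For dichotomic measurements, with outcomes $\pm1$ and observables $A_a=M^a_{+1}-M^a_{-1}$ and $B_b$, the criterion takes a familiar form. Omit settings with a deterministic outcome, and define the Pearson coefficients
\begin{equation}
R_{ab}=\frac{\mean{A_aB_b}-\mean{A_a}\mean{B_b}}{\sqrt{(1-\mean{A_a}^2)(1-\mean{B_b}^2)}}.
\end{equation}
For probability distributions $p,q$ on the settings let $R(p,q)$ have entries $\sqrt{p_aq_b}\,R_{ab}$. Pearson coefficients of known complementary observables were proposed as entanglement tests in Ref.~\cite{maccone}.

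\begin{proposition}[Dichotomic data]\label{prop:dich}
Data with a separable two-qubit representation satisfy
\begin{equation}\label{eq:dich}
\tr|R(p,q)|^{1/2}\le1
\end{equation}
for all distributions $p,q$ on the settings. If all $\mean{A_a}$ and $\mean{B_b}$ vanish and $\rank R\le3$, this condition is also sufficient.
\end{proposition}

\begin{proof}
By continuity take $p,q>0$. The POVMs $\{p_aM^a_x\}$ and $\{q_bM^b_y\}$ admit $k=2$ in Prop.~\ref{prop:cc}. Their distribution obeys
\begin{equation}
\hat\pi_{\mu\nu}-\sqrt{\pi_\mu\pi_\nu}=e^a_x\,\sqrt{p_aq_b}\,R_{ab}\,e^b_y,
\end{equation}
where $e^a_x=x\sqrt{(1-x\mean{A_a})/2}$ defines a unit vector for each $a$, and similarly for Bob. The nonzero canonical correlations are thus the nonzero singular values of $R(p,q)$. This proves Eq.~(\ref{eq:dich}).

For vanishing marginals, $\rank P=1+\rank R$, and $P$ is invariant under flipping all outcomes of both parties. Invariant weights depend only on the setting. Normalized as distributions on the settings, they give $W=\hat\pi/2$. Hence Eq.~(\ref{eq:dich}) is Eq.~(\ref{eq:main}) for invariant weights.
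\end{proof}

For two settings and uniform weights, Eq.~(\ref{eq:dich}) says that the square roots of the two singular values of $R$ sum to at most $\sqrt2$. This is the condition of Ref.~\cite{mg}, now valid for arbitrary marginals. For diagonal $R$, the Cauchy--Schwarz inequality shows that the best weights are $p_a=q_a\propto|R_{aa}|$. They give $\sum_a|R_{aa}|\le1$, which contains the diagonal condition of Ref.~\cite{mg}.

\begin{example}
Let $|\psi\rangle=c|00\rangle+s|11\rangle$ with $c=\cos\theta$, $s=\sin\theta$ and $0<\theta\le\pi/4$.

(i) If both parties measure $\sigma_z$ and $\sigma_x$, the data verify two-qubit entanglement for every $\theta$. The determinant criterion of Ref.~\cite{mg} requires $\sin^32\theta>1/4$.

(ii) Let both parties instead measure the tetrahedral POVM $\{|\phi_j\rangle\langle\phi_j|\}$ with $|\phi_0\rangle=|0\rangle/\sqrt2$ and
\[
|\phi_j\rangle=|0\rangle/\sqrt6+e^{2\pi ij/3}|1\rangle/\sqrt3,\qquad j=1,2,3.
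\]
Then the data verify two-qubit entanglement if and only if $\tan\theta>1/8$. This locates the transition found numerically in Ref.~\cite{goh}.
\end{example}

\begin{proof}
In (i) we have $R=\diag(1,\sin2\theta)$, whose trace exceeds one. The determinant used in Ref.~\cite{mg} equals $\sin^32\theta$, and its threshold is $1/4$.

In (ii), $P_{00}=c^2/4$, $P_{0j}=P_{j0}=c^2/12$, and
\begin{equation}
P_{jl}=\frac{c^2}{36}+\frac{s^2}{9}+\frac{cs}{9}\cos\frac{2\pi(j+l)}3
\end{equation}
for $j,l\ge1$. This is invariant under $(j,l)\mapsto(j+1,l-1)$ modulo three. Up to scaling and limits, the invariant weights are $p=(\alpha^2,1,1,1)$ and $q=(\beta^2,1,1,1)$. Then $W$ splits into a block with the double singular value $cs/6$ and the block
\begin{equation}
Z=\frac1{12}\begin{bmatrix}3\alpha\beta c^2&\sqrt3\,\alpha c^2\\ \sqrt3\,\beta c^2&c^2+4s^2\end{bmatrix}.
\end{equation}
The latter contains $\lambda_0$ and one further singular value $\lambda'$. Since $\|Z\|_1\ge\tr Z$,
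\begin{align}
(\sqrt{\lambda_0}-\sqrt{\lambda'})^2&=\|Z\|_1-2\sqrt{\det Z}\nonumber\\
&\ge\frac{c^2}{12}+\Big(\frac{\sqrt{\alpha\beta}\,c}2-\frac s{\sqrt3}\Big)^2,
\end{align}
with equality for $\alpha=\beta$. The minimum over the weights is $c^2/12$. So Eq.~(\ref{eq:main}) holds for all invariant weights exactly if $4\cdot cs/6\le c^2/12$, that is, if $\tan\theta\le1/8$.
\end{proof}

The example shows that a tomographically complete measurement can lose detection power when its calibration is not trusted. A suitable choice of measurements always avoids this.

\begin{proposition}[All entangled two-qubit states]\label{prop:all}
For every entangled two-qubit state, each of the following can be chosen so that the data verify entanglement under the qubit assumption alone:
\begin{enumerate}
\item[1)] three projective measurements per party;
\item[2)] one four-outcome POVM per party.
\end{enumerate}
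In general neither two dichotomic settings nor a single three-outcome POVM suffices.
\end{proposition}

\begin{proof}
Suppose first that $\rho$ has full rank. By the filter normal form~\cite{verstraete}, there are invertible $L_{\rm A},L_{\rm B}$ with $\rho=(L_{\rm A}\otimes L_{\rm B})\,\omega\,(L_{\rm A}\otimes L_{\rm B})^\dagger$ and
\begin{equation}
\omega=\frac14\Big(\id\otimes\id+\sum_{i=1}^3t_i\,\sigma_i\otimes\sigma_i\Big).
\end{equation}
This state is entangled if and only if $\tau=\sum_i|t_i|>1$~\cite{horodecki}. All $t_i$ are then nonzero, since otherwise positivity of $\omega$ would force $\tau\le1$.

Identify the operator $e_0\id+\sum_ie_i\sigma_i$ with $e\in\mathbb R^4$, and put
\begin{equation}
G=\diag(1,|t_1|/\tau,|t_2|/\tau,|t_3|/\tau).
\end{equation}
Lemma~\ref{lem:design} in App.~\ref{app:design} provides measurements of either type, together with weights, such that the vectors $e_\mu$ of $L_{\rm A}^\dagger M_\mu L_{\rm A}$ satisfy $\sum_\mu p_\mu e_\mu e_\mu^T=G$. Do the same for Bob. Then
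\begin{equation}
W=O_{\rm A}G^{1/2}\diag(1,t_1,t_2,t_3)\,G^{1/2}O_{\rm B}^T
\end{equation}
with isometries $O_{\rm A},O_{\rm B}$. Its nonzero singular values are $1$ and $t_i^2/\tau\le1$. Hence $f=\sqrt\tau>1$.

If $\rho$ is not of full rank, apply a weak depolarizing channel to both qubits. The resulting state has full rank and is still entangled, so we can choose the measurements for it. Its data arise from those of $\rho$ by local classical noise on the outcomes. A separable representation of the data of $\rho$ would therefore give one for the noisy state, which is impossible.

For the last claim take $t_1=t_2=t_3=-v$ with $1/3<v\le1/2$, an entangled and rotationally invariant state. The operators of two dichotomic measurements, or of a three-outcome POVM, lie in the span of $\id,\sigma_1,\sigma_2$ for suitable axes. Setting $t_3=0$ does not change the data and makes the state separable.
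\end{proof}

\section{Qutrits and beyond}\label{sec:qudit}

The necessity arguments above work in every dimension. For $n$ dichotomic settings per side, let $D$ be the data matrix of Ref.~\cite{mg}. It has entries $D_{ab}=\mean{A_aB_b}$ for $a,b=0,\dots,n$, with $A_0=B_0=\id$.

\begin{proposition}[Schmidt number]\label{prop:schmidt}
Suppose that the data have a $d$-dimensional representation with Schmidt number at most $r$. Then, for all weights,
\begin{equation}\label{eq:qudit}
\sum_{i\ge1}\sqrt{\lambda_i}\le\sqrt{(d-1)(rd-1)\,\lambda_0}.
\end{equation}
For dichotomic settings one also has $\tr|R(p,q)|^{1/2}\le\sqrt{rd-1}$. With $n$ such settings per side this implies
\begin{equation}\label{eq:det}
|\det D|\le\Big(\frac{rd-1}n\Big)^{n}\prod_{a=1}^n\sqrt{(1-\mean{A_a}^2)(1-\mean{B_a}^2)}.
\end{equation}
\end{proposition}

\begin{proof}
Repeat the necessity part of Prop.~\ref{prop:main} with $k=d$, and that of Prop.~\ref{prop:dich} with $k=2$. For uniform weights, the inequality of arithmetic and geometric means gives $\sqrt n\,|\det R|^{1/(2n)}\le\sqrt{rd-1}$. Finally, $\det D$ is the determinant of the covariances $\mean{A_aB_b}-\mean{A_a}\mean{B_b}$, which is $\det R$ times the product in Eq.~(\ref{eq:det}). If some setting is deterministic, both sides vanish.
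\end{proof}

For $r=1$, Ref.~\cite{mg} has the bound $[(d-1)/n]^n$ when $n\ge d$, and the bound $[d/(n+1)]^{n+1}$ in general. The first is never larger than the second. Equation~(\ref{eq:det}) gives the first for all $n$, and improves it further for biased marginals. In particular it retains the detection of bound entanglement found there.

Equation~(\ref{eq:qudit}) can be tight. Take an isotropic state with visibility $v$. Let Alice measure $n$ mutually unbiased bases, and let Bob measure their complex conjugates. Then $P$ has the singular value $n/d$ once and $v/d$ with multiplicity $n(d-1)$. Uniform weights violate Eq.~(\ref{eq:qudit}) when
\begin{equation}
v>\frac{rd-1}{n(d-1)}.
\end{equation}
For $r=1$ this is the threshold $1/n$ of the calibrated witness in Ref.~\cite{spengler}. For a complete set, $n=d+1$, it is exactly the range in which the Schmidt number exceeds $r$~\cite{terhal}. Trace-norm criteria for the Schmidt number based on such measurements~\cite{tavakoli} assume that the measurements are known.

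For two settings on qutrits, Ref.~\cite{mg} has the separate bound $64/81$, which Eq.~(\ref{eq:det}) does not imply. A direct argument gives the optimal constant.

\begin{proposition}[Two settings on qutrits]\label{prop:qutrit}
For two dichotomic settings per side, all data with a separable two-qutrit representation satisfy
\begin{equation}
|\det D|\le\frac{16}{27},
\end{equation}
and equality can be attained.
\end{proposition}

The proof is given in App.~\ref{app:qutrit}.

\section{Conclusion \& Outlook}\label{sec:concl}

We have characterized the data that separable two-qubit states can produce with unknown measurements. The characterization covers all finite scenarios, and it supplies either a violated inequality or a separable model. It also shows that three projective settings, or a single POVM, can detect any entangled two-qubit state without calibration.

Some questions remain open. In general the criterion involves a maximization over weights, and we have not bounded the running time for finding a local maximum. We have treated exact probabilities, so a finite-statistics analysis is still needed. For $d\ge3$ our conditions are only necessary for separability. The converse for qubits relies on positivity being a single quadratic inequality, Eq.~(\ref{eq:kkt}). A complete criterion for qutrits will therefore need a further idea.

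\appendix

\section{Proof of Prop.~\ref{prop:cc}}\label{app:cc}

Restrict both systems to the supports of the reduced states $\rho_{\rm A},\rho_{\rm B}$. This increases neither the dimensions nor the norms of the POVM elements. On Alice's Hermitian operators use the inner product
\begin{equation}
(Q,Q')=\tr(\rho_{\rm A}^{1/2}Q\rho_{\rm A}^{1/2}Q'),
\end{equation}
and choose an orthonormal basis $Q_0=\id,Q_1,\dots$. Choose $H_0=\id,H_1,\dots$ analogously for Bob. Since $(\id,E_\mu)=\pi_\mu$, we can expand
\begin{equation}
E_\mu=\pi_\mu\id+\sqrt{\pi_\mu}\sum_{j\ge1}U_{\mu j}Q_j.
\end{equation}
Expand $F_\nu$ in the same way, with coefficients $V_{\nu l}$. Put $C_{jl}=\tr(\rho\,Q_j\otimes H_l)$ for $j,l\ge1$. Then
\begin{equation}
\hat\pi_{\mu\nu}-\sqrt{\pi_\mu\pi_\nu}=(UCV^T)_{\mu\nu},
\end{equation}
so the left side of Eq.~(\ref{eq:cc}) equals $\tr|UCV^T|^{1/2}$.

The singular values of a matrix product are weakly log-majorized by the products of the ordered singular values of its factors~\cite{hj}. Together with H\"older's inequality this gives
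\begin{equation}\label{eq:holder}
\tr|UCV^T|^{1/2}\le\big(\|U\|_2\,\|C\|_1\,\|V\|_2\big)^{1/2}.
\end{equation}
From $(E_\mu,E_\mu)\le\|E_\mu\|\,\pi_\mu$ we obtain
\begin{equation}
\|U\|_2^2=\sum_\mu\Big[\frac{(E_\mu,E_\mu)}{\pi_\mu}-\pi_\mu\Big]\le k-1.
\end{equation}
Likewise $\|V\|_2^2\le k-1$.

It remains to bound $\|C\|_1$. The operators $\rho_{\rm A}^{1/4}Q_j\rho_{\rm A}^{1/4}$ form a Hilbert--Schmidt orthonormal basis, as do their counterparts for Bob. In these bases the correlation matrix of
\begin{equation}
\tilde\rho=(\rho_{\rm A}\otimes\rho_{\rm B})^{-1/4}\rho\,(\rho_{\rm A}\otimes\rho_{\rm B})^{-1/4}
\end{equation}
is $1\oplus C$. The operator $\tilde\rho$ is a sum of terms $|\psi\rangle\langle\psi|$ of Schmidt rank at most $r$. If $|\psi\rangle$ has Schmidt coefficients $c_j$, the correlation matrix of this term has trace norm $(\sum_jc_j)^2\le r\sum_jc_j^2$, as in the realignment criterion~\cite{ccnr}. Hence
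\begin{align}
1+\|C\|_1&\le r\tr\big(\rho\;\rho_{\rm A}^{-1/2}\otimes\rho_{\rm B}^{-1/2}\big)\nonumber\\
&\le r\sqrt{\tr(\rho_{\rm A}\rho_{\rm A}^{-1})\tr(\rho_{\rm B}\rho_{\rm B}^{-1})}\le rd,
\end{align}
by the Cauchy--Schwarz inequality. Inserting the three bounds into Eq.~(\ref{eq:holder}) proves the claim.

\section{Data with vanishing entries}\label{app:noise}

The next lemma adapts the data-processing inequality for canonical correlations~\cite{kang,calmon} to weighted matrices.

\begin{lemma}\label{lem:noise}
If $P$ has rank at most four and satisfies Eq.~(\ref{eq:main}) for all invariant weights, then so does $P_\epsilon$.
\end{lemma}

\begin{proof}
Let Alice have $n_{\rm A}$ settings, and let $\mathbf 1$ be the all-ones vector. Then $P_\epsilon=NP$ with
\begin{equation}
N=(1-\epsilon)\id+\epsilon P_{\rm A}\mathbf 1^T/n_{\rm A},
\end{equation}
so the rank does not increase. The matrix $N$ is strictly positive. It commutes with the row permutations of the group, because $P_{\rm A}$ is proportional to $P\mathbf 1$. Thus $P_\epsilon$ is invariant.

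By continuity it suffices to consider strictly positive invariant weights $p',q$. Scale them so that $W'=X'NPY$ has norm one, and let $u',v>0$ be its leading unit singular vectors. Define the positive vectors
\begin{equation}
h=PYv,\qquad g=N^TX'u',
\end{equation}
and the weights $p_\mu=g_\mu/h_\mu$. These weights are invariant, because $u'$ and $v$ are unique.

Put $W=XPY$, $T=X'NX^{-1}$ and $u=Xh=X^{-1}g$. Then $W'=TW$, and
\begin{align}
Wv&=u,&Tu&=W'v=u',\nonumber\\
T^Tu'&=u,&W^Tu&=W'^Tu'=v.
\end{align}
All these vectors are strictly positive, so $\|T\|=\|W\|=1$. Therefore $\lambda_i(W')\le\lambda_i(W)$ for all $i$, with equality for $i=0$. Equation~(\ref{eq:main}) passes from $W$ to $W'$.
\end{proof}

\section{Measurements for Prop.~\ref{prop:all}}\label{app:design}

Let $J=\diag(1,-1,-1,-1)$, so that $e^TJe$ is the determinant of the operator identified with $e$. Call $e\neq0$ \emph{null} if $e^TJe=0$. Up to a sign, a null vector is a positive operator of rank one. We use the fact that every real symmetric matrix has constant diagonal in a suitable orthonormal basis. The resulting rank-one decompositions are of the kind used by Sturm and Zhang~\cite{sturm}.

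\begin{lemma}\label{lem:design}
Let $L$ be an invertible $2\times2$ matrix. Let $G=\diag(1,g_1,g_2,g_3)$ with $g_i>0$ and $\sum_ig_i=1$. There are three projective measurements, and also one four-outcome POVM, whose elements $M_\mu$ admit weights with $\sum_\mu p_\mu e_\mu e_\mu^T=G$. Here $e_\mu$ is the vector of $L^\dagger M_\mu L$.
\end{lemma}

\begin{proof}
Let $h$ be the vector of $L^\dagger L$, so that $h_0>0$ and $h^TJh>0$. We construct null vectors $n_\mu$ with positive zeroth component and $\sum_\mu n_\mu n_\mu^T=G$. They will be grouped into settings such that $h=\sum_\mu c_\mu n_\mu$ within each setting, with all $c_\mu>0$. Then $e_\mu=c_\mu n_\mu$ defines rank-one POVMs, and $p_\mu=c_\mu^{-2}$ are the required weights. A two-outcome rank-one qubit POVM is projective.

The matrix $\Omega=G^{1/2}JG^{1/2}$ is traceless.

Case 1) Let $z_0$ be the unit vector along $G^{-1/2}h$, and put $\chi=z_0^T\Omega z_0$. Complete $z_0$ to an orthonormal basis with $z_j^T\Omega z_j=-\chi/3$ for $j=1,2,3$. The matrices
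\begin{equation}
G_j=G^{1/2}\big(z_0z_0^T/3+z_jz_j^T\big)G^{1/2}
\end{equation}
sum to $G$. Each has rank two, contains $h$ in its range, and satisfies $\tr(JG_j)=0$.

Write $G_j=ZZ^T$ with a $4\times2$ matrix $Z$. Rotate its columns so that the traceless matrix $Z^TJZ$ has zero diagonal. This gives $G_j=nn^T+n'n'^T$ with independent null vectors. Choose their signs so that $n_0,n_0'>0$, which implies $n^TJn'>0$. Expand $h=cn+c'n'$. The inequality $0<h^TJh=2cc'\,n^TJn'$ shows that $c$ and $c'$ have the same sign. They are positive because $h_0>0$.

Case 2) Write $h=h_0(1,\ell\vec w)$ with a unit vector $\vec w$ and $0\le\ell<1$. The unit vector $z_1$ along $G^{-1/2}(1,\vec w)$ satisfies $z_1^T\Omega z_1=0$. Complete it to an orthonormal basis $z_1,\dots,z_4$ in which $\Omega$ has zero diagonal.

The vectors $n_\mu=\pm G^{1/2}z_\mu$, with signs chosen so that $n_{\mu0}>0$, are null and satisfy $\sum_\mu n_\mu n_\mu^T=G$. The first column of this identity reads $\sum_\mu n_{\mu0}n_\mu=(1,\vec0)$. Hence
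\begin{equation}
h=h_0(1-\ell)(1,\vec0)+h_0\ell\,(1,\vec w)
\end{equation}
is a combination of the four $n_\mu$ with strictly positive coefficients.
\end{proof}

\section{Proof of Prop.~\ref{prop:qutrit}}\label{app:qutrit}

The determinant is affine in each of the four observables. We may therefore assume that they are extremal, so that each squares to the identity.

Decompose the separable state into product states. The local expectation values become random vectors $\vec a,\vec b\in[-1,1]^2$, and $\det D$ is the determinant of their cross-covariance. Positivity of their joint covariance matrix gives
\begin{equation}
|\det D|^2\le\det\Cov(\vec a)\,\det\Cov(\vec b).
\end{equation}
Put $u=(a_1+a_2)/2$ and $w=(a_1-a_2)/2$. Then $\det\Cov(\vec a)=4\det\Cov(u,w)$, so it suffices to prove $\det\Cov(u,w)\le4/27$.

By Jordan's lemma, $A_1$ and $A_2$ either commute, or split into a common eigenvector and a qubit block on which both are traceless. After sign changes of the observables, $(u,w)$ lies in the convex hull of the point $(1,0)$ and an ellipse
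\begin{equation}
(c\cos\phi,\;s\sin\phi),\qquad c,s\ge0,\quad c^2+s^2=1.
\end{equation}
The commuting case corresponds to $c=0$. Replace each value of $(u,w)$ by a random point of the ellipse or $(1,0)$ with the same mean. This can only increase the covariance matrix.

Let $\gamma$ be the probability of the ellipse. We may assume $\gamma>0$. Conditioned on the ellipse, let $u$ have mean $\bar u$ and second moment $z^2$, so that $|\bar u|\le z\le1$. By the Cauchy--Schwarz inequality, the conditional second moment of $w$ is at most $(1-z)^2$. The case $z=1$ is thus trivial. Otherwise put
\begin{equation}
\beta=(1-\bar u)^2>0,\qquad\Gamma=1+z^2-2\bar u\ge0.
\end{equation}
Then $\Var u=\gamma(\Gamma-\gamma\beta)$. Maximizing over $\gamma\ge0$ gives
\begin{align}
\det\Cov(u,w)&\le(1-z)^2\gamma^2(\Gamma-\gamma\beta)\nonumber\\
&\le\frac4{27}\,\frac{(1-z)^2\Gamma^3}{\beta^2}.
\end{align}
Now $\Gamma\le(1+z)^2$, and $\beta-(1-z^2)\Gamma=(\bar u-z^2)^2\ge0$. Consequently
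\begin{equation}
(1-z)^2\Gamma^3\le(1-z^2)^2\Gamma^2\le\beta^2,
\end{equation}
which proves the bound.

For equality, let the parties share a uniform classical trit. Let both assign to its values the outcome pairs $(1,1)$, $(1,-1)$ and $(-1,1)$. The covariances are $8/9$ on the diagonal and $-4/9$ off the diagonal, so $\det D=16/27$.

\end{document}
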